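\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{{\bf u}}
\newcommand{\vd}{{\bf d}}
\newcommand{\vj}{{\bf j}}
\newcommand{\vF}{{\bf F}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Divv}{{\rm div}_\xi}
\newcommand{\Grad}{\nabla_x}
\newcommand{\nav}{\nabla_\xi}
\newcommand{\weak}{\rightharpoonup}

\title{\bf On the Hydrodynamic Limit of a Fluid-Particle Interaction Model: The Bubbling Regime for Large Data}
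\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the compressible Navier--Stokes--Smoluchowski system from the kinetic description of particles dispersed in a viscous fluid occupying a bounded domain $\Om\subset\RR^3$. The limit is justified globally in time, for weak solutions with arbitrary finite free energy and adiabatic exponent $\gamma>3/2$. Vacuum is allowed, and no regularity of the limit flow is assumed. In a rectangular container, under a connectedness condition that holds for gravity, we also prove that the kinetic model relaxes to its stationary state uniformly in the scaling parameter. The rate is exponential when that state has no vacuum. The hydrodynamic limit is then uniform on the whole time half-line. The proofs rest on an interaction estimate for the particle flux and on an $L^1$--$L^\infty$ bound for the kinetic Fokker--Planck equation with a drift in the energy class.
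\end{abstract}

\section{Introduction}\label{S1}

Sprays and suspensions can be described at two levels. At the mesoscopic level the particles have a distribution function $f(t,x,\xi)$, and the fluid has a density $\vr(t,x)$ and a velocity $\vu(t,x)$. The two phases exchange momentum through Stokes drag. In the bubbling scaling of Carrillo and Goudon \cite{CG}, and for a viscous fluid, the equations are
\begin{gather}
\partial_tf+\frac1\eps\big(\xi\cdot\Grad f-\Grad\Phi\cdot\nav f\big)=\frac1{\eps^2}\Divv\big((\xi-\eps\vu)f+\nav f\big),\label{kin}\\
\partial_t\vr+\Div(\vr\vu)=0,\label{cont}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)-\mu\Delta\vu-\lambda\Grad\Div\vu=\vF-\beta\vr\Grad\Phi,\label{mom}
\end{gather}
where the particle density and the drag force are
\[
\eta=\int_{\RR^3}f\,d\xi,\qquad \vF=\int_{\RR^3}\Big(\frac\xi\eps-\vu\Big)f\,d\xi .
\]
Here $0<\eps\le1$, $\Phi$ is the external potential, $\beta\in\RR$, and
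\[
p(\vr)=a\vr^\gamma,\quad a>0,\quad\gamma>\tfrac32,\qquad \mu>0,\quad\lambda+\tfrac23\mu\ge0 .
\]
The fluid adheres to the wall and the particles are reflected by it. With $\nu$ the outer normal,
\begin{equation}\label{bc}
\vu=0,\qquad f(t,x,\xi)=f(t,x,\xi-2(\xi\cdot\nu)\nu)\qquad\text{on }\partial\Om .
\end{equation}

Let $\M(\xi)=(2\pi)^{-3/2}e^{-|\xi|^2/2}$. A Hilbert expansion predicts that $f\to\eta\M$ as $\eps\to0$. It leads to the macroscopic model, known as the \emph{Navier--Stokes--Smoluchowski system}, which consists of \eqref{cont}--\eqref{mom} and
\begin{equation}\label{smol}
\vF=-\Grad\eta-\eta\Grad\Phi,\qquad \partial_t\eta+\Div\big(\eta(\vu-\Grad\Phi)\big)=\Delta\eta,
\end{equation}
with no flux of particles through $\partial\Om$. Carrillo, Karper and Trivisa \cite{CKT}, whose parameter is our $\eps^2$, took this formal limit as their starting point. They studied its global free-energy solutions and their stabilization. We ask whether the kinetic model really converges to such solutions, and whether the approximation remains valid for large times.

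The available results for compressible fluids use the relative entropy method, and therefore need a regular solution of the limit system. This is the case in the work of Mellet and Vasseur \cite{MV2} and of Choi and Jung \cite{CJ1} on the flowing regime, and in that of Ballew \cite{Ba} on a homogeneous bubbling model. For large data, regular solutions are known to exist only for a short time. Limits with an incompressible fluid are treated in \cite{GJV,CJ2,LW}.

Convergence to equilibrium for the compressible kinetic model is known near equilibrium \cite{CKL} and in one dimension \cite{LS}. For weak solutions with an incompressible fluid on the torus it was obtained recently in \cite{X}. Without particles, stabilization is due to Feireisl and Petzeltov\'a \cite{FP1}, and exponential rates under large potential forces are proved in \cite{KPX,SX}. To our knowledge, for large weak solutions of \eqref{kin}--\eqref{bc} neither the limit $\eps\to0$ nor a rate of relaxation, even at $\eps=1$, has been established.

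The only evident source of uniform bounds is the free energy
\begin{equation}\label{energy}
E=\int_\Om\Big[\frac12\vr|\vu|^2+P(\vr)+(\beta\vr+\eta)\Phi+\int_{\RR^3}f\log\frac f\M\,d\xi\Big]dx,\qquad P=\frac p{\gamma-1}.
\end{equation}
Formally $dE/dt=-D$, where
\begin{gather}
D=\int_\Om\big[\mu|\Grad\vu|^2+\lambda|\Div\vu|^2+\dd\big]dx,\qquad \dd=\int_{\RR^3}|\vd|^2d\xi,\label{diss}\\
\vd=\frac1\eps\Big(2\nav\sqrt f+(\xi-\eps\vu)\sqrt f\Big).\nonumber
\end{gather}
This controls $\eta$ in $L\log L$ and $\vu$ in $L^2_tL^6_x$, but it bounds the flux $\eta\vu$ in $L^1$ only by $C/\eps$. The obstruction has a simple form. Points have zero capacity, so a very small cluster of particles can travel at high speed, together with the fluid around it, at almost no cost in dissipation. Such clusters could carry a finite flux and alter \eqref{smol}. They could also store a finite amount of energy for an arbitrarily long time.

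We exclude both possibilities by the following means.
\begin{itemize}
\item An \emph{interaction estimate} bounds the particle density in $L^2_tH^{-1}_x$, which is the dual of the space containing $\vu$. It applies wherever the particles have a definite spread of velocities, and the remaining particles carry little flux. The functional is modelled on the interaction Morawetz estimate of \cite{CKSTT}. As in \cite{Se}, the positivity of the kinetic stress is essential.
\item A \emph{smoothing estimate} shows that $f$ is bounded after a time $\eps^2$, with a bound that depends neither on $\|f_0\|_{L^\infty}$ nor on $t$. It combines Nash's argument \cite{Na} with a hypoelliptic multiplier (cf.\ \cite{Bo}). It requires only that the drift be in $L^2_tL^6_x$.
\item A \emph{time-integrated logarithmic Sobolev inequality}, uniform in $\eps$, turns this bound into decay of the entropy. It is an entropic counterpart of the space-time Poincar\'e inequality of \cite{AAMN}.
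\end{itemize}
The drag force is identified as in the parabolic limit of the Vlasov--Poisson--Fokker--Planck system \cite{PS,EM}. Compactness of the fluid density comes from the Lions--Feireisl theory \cite{Li,FNP}.

Section \ref{S2} contains the hypotheses, the notions of solution and the results. The hydrodynamic limit is proved in Section \ref{S3}, and the behavior for large times is the subject of Section \ref{S4}.

\section{Free-energy solutions and main results}\label{S2}

We use two sets of assumptions on the container and the potential.

\begin{Definition}
The pair $(\Om,\Phi)$ satisfies {\bf (H1)} if $\Phi$ is Lipschitz on $\overline\Om$ and $\Om\subset\RR^3$ is either a bounded domain of class $C^{2,\alpha}$ or a box $\prod_{i=1}^3(0,L_i)$. It satisfies {\bf (H2)} if, in addition, $\Om$ is a box and all the sets $[\beta\Phi<k]$ are connected.
\end{Definition}

A box with $\Phi=gx_3$, the standard bubbling configuration of \cite{CG,CKT}, satisfies {\bf (H2)} for either sign of $\beta$.

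We fix $M_\vr,M_\eta>0$ and $\overline E\in\RR$. The initial data $(f_0,\vr_0,{\bf m}_0)$ for $(f,\vr,\vr\vu)$ always satisfy
\begin{equation}\label{data}
\begin{gathered}
0\le f_0\in L^1\cap L^\infty,\qquad \vr_0\ge0,\qquad {\bf m}_0=0\ \text{ on }[\vr_0=0],\\
\iint f_0\,d\xi dx=M_\eta,\qquad\int_\Om\vr_0\,dx=M_\vr,\qquad E(0)\le\overline E .
\end{gathered}
\end{equation}
Constants $c,C>0$ depend only on $\Om,\Phi,a,\gamma,\beta,\mu,\lambda,M_\vr,M_\eta,\overline E$ and on their subscripts. They never depend on $\eps$ or on $\|f_0\|_{L^\infty}$.

\begin{Definition}\label{Dkin}
A triple $(f,\vr,\vu)$ is a free-energy solution of \eqref{kin}--\eqref{bc} if the following hold for every $T>0$.
\begin{itemize}
\item We have $0\le\vr\in L^\infty(0,T;L^\gamma)$ and $\vu\in L^2(0,T;H^1_0)$. Extended by zero, they solve \eqref{cont} on $\RR^3$ in the weak and the renormalized sense. Equation \eqref{mom} holds in distributions, and $\vr_0,{\bf m}_0$ are attained weakly.
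\item We have $0\le f\in L^\infty(0,T;L^1\cap L^\infty)$, $|\xi|^2f\in L^\infty(0,T;L^1)$, $\nav\sqrt f\in L^2(0,T;L^2)$, and
\begin{multline}\label{weak}
\iiint\Big[f(\eps\partial_t\varphi+\xi\cdot\Grad\varphi)-\big(f\Grad\Phi+\sqrt f\,\vd\big)\cdot\nav\varphi\Big]d\xi dxdt\\
=-\eps\iint f_0\varphi(0)\,d\xi dx
\end{multline}
for all $\varphi\in C^1_c([0,\infty)\times\overline\Om\times\RR^3)$ that satisfy the reflection condition in \eqref{bc}.
\item For $s=0$ and for a.e.\ $s>0$,
\begin{equation}\label{ei}
E(t)+\int_s^tD\,d\tau\le E(s)\qquad\text{for a.e. }t>s .
\end{equation}
\end{itemize}
\end{Definition}

\begin{Remark}
Global solutions of this kind were constructed by Mellet and Vasseur \cite{MV1}, in smooth domains and without the bounded force $\Grad\Phi$. We require the energy inequality in the differential form of \cite{FNP}, although Theorem \ref{T1} uses it only for $s=0$. We do not revisit the construction. Our results apply to every solution in this class, however it is obtained.
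\end{Remark}

\begin{Definition}\label{Dmac}
A triple $(\vr,\vu,\eta)$ is a weak solution of the Navier--Stokes--Smoluchowski system if, for every $T>0$:
\begin{itemize}
\item $0\le\eta\in L^\infty(0,T;L^1)$ and $\sqrt\eta\in L^2(0,T;H^1)$;
\item the first item of Definition \ref{Dkin} holds with $\vF=-\Grad\eta-\eta\Grad\Phi$;
\item for all $\phi\in C^1_c([0,\infty)\times\overline\Om)$,
\begin{equation}\label{mass}
\iint\big[\eta\,\partial_t\phi+(\eta\vu+\vF)\cdot\Grad\phi\big]dxdt=-\int_\Om\eta_0\phi(0)\,dx .
\end{equation}
\end{itemize}
Let $E^{\rm mac}$ be \eqref{energy} with $f=\eta\M$, and let $D^{\rm mac}$ be \eqref{diss} with $\dd=|2\Grad\sqrt\eta+\sqrt\eta\,\Grad\Phi|^2$. The solution is a free-energy solution if $E^{\rm mac}(t)+\int_0^tD^{\rm mac}d\tau\le E^{\rm mac}(0)$ for a.e.\ $t>0$.
\end{Definition}

This follows \cite{CKT}, except that we ask of $\eta$ only the regularity supplied by the dissipation. It gives $\eta\in L^1(0,T;L^3)\cap L^2(0,T;L^{3/2})$, so that $\eta\vu$ is integrable.

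\begin{Theorem}[Hydrodynamic Limit]\label{T1}
Assume {\bf (H1)}. Let $(f_\eps,\vr_\eps,\vu_\eps)$, $\eps\to0$, be free-energy solutions whose data satisfy \eqref{data} and
\[
\vr_{0,\eps}\to\vr_0,\qquad {\bf m}_{0,\eps}\weak{\bf m}_0,\qquad\int f_{0,\eps}\,d\xi\weak\eta_0\qquad\text{in }L^1(\Om).
\]
Then, along a subsequence and for every $T>0$,
\begin{align*}
f_\eps&\to\eta\M&&\text{strongly in }L^1((0,T)\times\Om\times\RR^3),\\
\vr_\eps&\to\vr&&\text{strongly in }L^\gamma((0,T)\times\Om),\\
\sqrt{\vr_\eps}\,\vu_\eps&\to\sqrt\vr\,\vu&&\text{strongly in }L^2((0,T)\times\Om),
\end{align*}
and $\vu_\eps\weak\vu$ in $L^2(0,T;H_0^1)$. The limit is a weak solution of the Navier--Stokes--Smoluchowski system with data $(\vr_0,{\bf m}_0,\eta_0)$, and
\begin{equation}\label{eilim}
E^{\rm mac}(t)+\int_0^tD^{\rm mac}d\tau\le\liminf_{\eps\to0}E_\eps(0)\qquad\text{for a.e. }t>0 .
\end{equation}
In particular, it is a free-energy solution if $E_\eps(0)\to E^{\rm mac}(0)$.
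\end{Theorem}

The stationary state is given by
\[
\vr_s=\Big(\frac{\gamma-1}{a\gamma}[C_\vr-\beta\Phi]^+\Big)^{\frac1{\gamma-1}},\qquad\eta_s=C_\eta e^{-\Phi},\qquad f_s=\eta_s\M,
\]
where $C_\vr,C_\eta$ are fixed by the masses. The free energy in excess of that of $(f_s,\vr_s,0)$ is
\begin{gather*}
\E=\frac12\int_\Om\vr|\vu|^2dx+\G+H,\\
\G=\int_\Om\big[P(\vr)-P(\vr_s)+\beta\Phi(\vr-\vr_s)\big]dx,\qquad H=\iint f\log\frac f{f_s}\,d\xi dx .
\end{gather*}

\begin{Theorem}[Large-time Asymptotics]\label{T2}
Assume {\bf (H2)}. There is a function $\omega(t)$, tending to $0$ as $t\to\infty$, such that for all $\eps\in(0,1]$ every free-energy solution with data \eqref{data} satisfies:
\begin{itemize}
\item[i)] $\|f(t)\|_{L^\infty}\le C\eps^{-6}$ for $t\ge\eps^2$;
\item[ii)] $\E(t)\le\omega(t)$ for a.e.\ $t>0$;
\item[iii)] if $\min_{\overline\Om}\vr_s>0$, then $\E(t)\le Ce^{-ct}\E(0)$ for a.e.\ $t>0$.
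\end{itemize}
\end{Theorem}

In iii) the solution itself may contain vacuum. Taken together, the two theorems show that the macroscopic model approximates the kinetic one on the entire half-line.

\begin{Corollary}\label{C1}
Assume {\bf (H2)}. Along the subsequence of Theorem \ref{T1}, the error
\[
X_\eps(t)=\|f_\eps-\eta\M\|_{L^1}+\|\vr_\eps-\vr\|_{L^\gamma}+\|\sqrt{\vr_\eps}\,\vu_\eps-\sqrt\vr\,\vu\|_{L^2}
\]
satisfies $\sup_{t\ge0}\int_t^{t+1}X_\eps\,d\tau\to0$. If $\min\vr_s>0$, then $\int_0^\infty X_\eps\,dt\to0$.
\end{Corollary}

Flat walls are used in Section \ref{S4} to reflect the kinetic equation. We do not prove Theorem \ref{T2} for curved walls.

\section{Global-in-time hydrodynamic limit}\label{S3}

Theorem \ref{T1} follows from two compactness statements, one for each phase. The first is the main step.

\begin{Lemma}\label{Lpart}
Under the hypotheses of Theorem \ref{T1} there is a subsequence such that, on every interval $(0,T)$, $\vu_\eps\weak\vu$ in $L^2(0,T;H^1_0)$, $f_\eps\to\eta\M$ in $L^1$, and
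\[
\vF_\eps\weak-\Grad\eta-\eta\Grad\Phi,\qquad\eta_\eps\vu_\eps\weak\eta\vu\qquad\text{in }L^1((0,T)\times\Om).
\]
Moreover $\sqrt\eta\in L^2(0,T;H^1)$ and $\int_0^TD^{\rm mac}dt\le\liminf\int_0^TD_\eps\,dt$.
\end{Lemma}

The second is the Lions--Feireisl compactness theorem, with a force that is merely integrable.

\begin{Lemma}\label{Lfluid}
Let $(\vr_n,\vu_n)$ be renormalized weak solutions of \eqref{cont}--\eqref{mom} on $(0,T)\times\Om$ with forces $\vF_n\weak\vF$ in $L^1$. Suppose that $\vr_n^\gamma+\vr_n|\vu_n|^2$ is bounded in $L^\infty(0,T;L^1)$ and that $\vu_n\weak\vu$ in $L^2(0,T;H^1_0)$. Then $\vr_n$ is bounded in $L^{\gamma+\Theta}((0,T)\times\Om)$ for some $\Theta>0$. Suppose further that
\[
\text{(a) $\vr_n(0)$ converges in $L^1(\Om)$,\quad or\quad (b) $\vu_n\to0$ in $L^2(0,T;H^1_0)$.}
\]
Then, along a subsequence, $\vr_n\to\vr$ in $L^\gamma$ and $\sqrt{\vr_n}\,\vu_n\to\sqrt\vr\,\vu$ in $L^2$, and $(\vr,\vu)$ is a renormalized weak solution with force $\vF$.
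\end{Lemma}

\begin{proof}
In the argument of \cite[Section 4]{FNP} the force enters at three places, which we check.

First, the pressure estimate (see \cite{FP2} for Lipschitz domains) tests \eqref{mom} with the Bogovskii operator applied to $\vr_n^\Theta$ minus its mean. If $\Theta<\min\{\gamma/3,2\gamma/3-1\}$, this field is bounded in $L^\infty$. The force therefore contributes at most $C\|\vF_n\|_{L^1}$.

Second, $\vF_n$ is equi-integrable, so $\vr_n\vu_n$ is weakly equicontinuous in time. It thus converges to $\vr\vu$ in $C_w([0,T];L^{2\gamma/(\gamma+1)})$, and hence in $C([0,T];H^{-1})$. This identifies the convective term and gives $\iint\vr_n|\vu_n|^2\to\iint\vr|\vu|^2$.

Third, let $T_k$ be the usual concave truncations and let bars denote weak limits. The effective viscous flux identity
\begin{equation}\label{evf}
\overline{p\,T_k}-\overline p\;\overline{T_k}=(\mu+\lambda)\big(\overline{T_k\,\Div\vu}-\overline{T_k}\,\Div\vu\big)
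\end{equation}
is obtained by testing \eqref{mom} with a cut-off of $\Grad\Delta^{-1}T_k(\vr_n)$, testing its limit with the same cut-off of $\Grad\Delta^{-1}\overline{T_k}$, and subtracting. Now $T_k(\vr_n)\to\overline{T_k}$ in $C_w([0,T];L^r)$ for all $r<\infty$, so the test fields converge uniformly. The two force terms cancel in the limit, and \eqref{evf} holds.

The rest of \cite[Section 4]{FNP} uses only \eqref{evf}, the bounds and the continuity equation. It gives $\vr_n\to\vr$ in $L^1$ in case (a), and the renormalized equation for the limit. In case (b) the right side of \eqref{evf} vanishes, and the inequality
\[
a\limsup_n\iint|T_k(\vr_n)-T_k(\vr)|^{\gamma+1}\le\iint\big(\overline{p\,T_k}-\overline p\;\overline{T_k}\big)
\]
of \cite{FNP} gives the same conclusion. The pressure estimate improves the convergence to $L^\gamma$. Finally $\sqrt{\vr_n}\,\vu_n\weak\sqrt\vr\,\vu$ in $L^2$, and the norms converge.
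\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Start with a subsequence along which $E_\eps(0)$ tends to its lower limit. Lemma \ref{Lpart} and Lemma \ref{Lfluid}(a) give the stated convergences and the fluid equations with their data. Test functions independent of $\xi$ in \eqref{weak} show that $(\eta_\eps,\vu_\eps,\vF_\eps)$ satisfies \eqref{mass}, and Lemma \ref{Lpart} lets us pass to the limit there. After a further extraction, the strong convergences hold at a.e.\ time. Since $\int f\log(f/\M)\,d\xi\ge\eta\log\eta$, Fatou's lemma gives $E^{\rm mac}(t)\le\liminf E_\eps(t)$. Now \eqref{eilim} follows from \eqref{ei}.
\end{proof}

The rest of this section proves Lemma \ref{Lpart}. We omit the index $\eps$ until Subsection \ref{Sconv}.

\subsection{Energy bounds}

Both masses are conserved. On $H^1_0$ we have $\|\Div\vu\|_{L^2}\le\|\Grad\vu\|_{L^2}$, so $D\ge c\|\vu\|_{H^1}^2+\int\dd\,dx$. Young's inequality gives $\frac14|\xi|^2f\le f\log(f/\M)+\M e^{|\xi|^2/4}$. Hence \eqref{ei} implies
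\begin{equation}\label{bounds}
\int_\Om\Big[\vr|\vu|^2+\vr^\gamma+\eta|\log\eta|+\int|\xi|^2f\,d\xi\Big]dx\le C,\qquad\int_0^\infty D\,dt\le C .
\end{equation}
In particular $\eta(t)$ is equi-integrable, uniformly in $t$ and $\eps$.

Put $\vj=\int\xi f\,d\xi$ and $\PP=\int\xi\otimes\xi f\,d\xi$. Then
\begin{equation}\label{F}
\vF=\int\sqrt f\,\vd\,d\xi,\qquad|\vF|^2\le\eta\,\dd,\qquad\eps\eta\vu=\vj-\eps\vF .
\end{equation}
Since $|\vj|^2\le\eta\,{\rm tr}\,\PP$, it follows that
\begin{equation}\label{crude}
\eps^2\int_\Om\eta|\vu|^2dx\le C(1+\eps^2D).
\end{equation}
Expanding the square in $\dd$ and integrating by parts, we find for a.e.\ $(t,x)$
\begin{equation}\label{square}
4\int|\nav\sqrt f|^2d\xi+\int|\xi-\eps\vu|^2f\,d\xi=6\eta+\eps^2\dd .
\end{equation}

By a radial cut-off in $\xi$, we may use in \eqref{weak} the functions $\phi(t,x)$ and $\xi\cdot\psi(t,x)$, where $\psi\cdot\nu=0$ on $\partial\Om$. With the moments extended by zero, the first choice gives
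\begin{equation}\label{m0}
\eps\partial_t\eta+\Div\vj=0\qquad\text{in }(0,\infty)\times\RR^3 .
\end{equation}
The second shows that the functional
\begin{equation}\label{m1}
\mathcal L(\psi)=\int_0^\infty\!\!\int_\Om\big[\eps\vj\cdot\partial_t\psi+\PP:\Grad\psi-(\vF+\eta\Grad\Phi)\cdot\psi\big]dxdt
\end{equation}
vanishes on tangent fields. Here $\psi$ is any Lipschitz function of $t$ with values in $C^1(\overline\Om)$ and with compact support in $(0,\infty)$.

\subsection{A representation formula for the density}

To gain regularity in $x$ we add a Fokker--Planck operator to both sides of the transport equation and use its explicit kernel, a device found in \cite{PP}. Let $\TT$ be a fixed rectangular torus. For $0<s\le1$ put $\alpha(s)=1-e^{-s}$, and let $\Gamma_s$ be the periodized Gaussian whose variance in each coordinate is $2\int_0^s\alpha^2$. This variance is comparable to $s^3$. Define
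\[
\Lambda_sY=\Gamma_s*\int_{\RR^3}Y(\,\cdot-\alpha(s)\xi,\xi)\,d\xi .
\]
The inequalities of Minkowski and Young give, for $1\le r\le q\le\infty$,
\begin{equation}\label{kernel}
\|\alpha(s)\Div\Lambda_sY\|_{L^q(\TT)}\le Cs^{-\frac12-\frac92(\frac1r-\frac1q)}\|Y\|_{L^1_\xi L^r_x}.
\end{equation}

\begin{Lemma}\label{Lrep}
Let $(1+|\xi|)g$, $Y$ and $S$ be integrable on $(0,T)\times\TT\times\RR^3$, and suppose that
\[
\eps\partial_tg+\xi\cdot\Grad g-\Divv(\xi g+\nav g)=\Divv Y+S .
\]
Then, for $0<\delta\le1$ and a.e.\ $t\in(\eps\delta,T)$,
\[
\int g(t)\,d\xi=\Lambda_\delta g(t-\eps\delta)+\int_0^\delta\big[\alpha(s)\Div\Lambda_sY+\Lambda_sS\big](t-\eps s)\,ds .
\]
\end{Lemma}

\begin{proof}
For $\phi\in C^\infty(\TT)$, the function $\varphi_s(x,\xi)=(\Gamma_s*\phi)(x+\alpha(s)\xi)$ solves
\[
\partial_s\varphi=\xi\cdot\Grad\varphi-\xi\cdot\nav\varphi+\Delta_\xi\varphi,\qquad\varphi_0=\phi .
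\]
Test the equation at time $t-\eps s$ with $\varphi_s$, and integrate over $0<s<\delta$.
\end{proof}

\subsection{The interaction estimate}

The test field that we need is not tangent to the wall. We therefore begin by bounding the pressure of the particles on the wall. Let $\zeta\in C^1_c(0,T)$ satisfy $0\le\zeta\le1$ and $\|\zeta'\|_{L^1}\le2$.

\begin{Lemma}\label{Lwall}
For every $\psi\in W^{1,\infty}(0,T;C^1(\overline\Om))$ we have $|\mathcal L(\zeta\psi)|\le C_T\|\psi\|_{L^\infty}$.
\end{Lemma}

\begin{proof}
Suppose first that $\Om$ is smooth. Let $h={\rm dist}(\cdot,\partial\Om)$, and put $\nu=-\Grad h$ near the wall. Take a smooth nonincreasing $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. For a scalar $\phi$ and small $r>0$ set
\[
\pi(\phi)=\mathcal L\big(\zeta\phi\,\chi(h/r)\,\nu\big).
\]
Since $\mathcal L$ vanishes on tangent fields, $\pi(\phi)$ does not depend on $r$, and $\mathcal L(\zeta\psi)=\pi(\psi\cdot\nu)$.

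As $r\to0$, all terms in which $\chi$ is not differentiated tend to zero by dominated convergence. Hence
\[
\pi(\phi)=\lim_{r\to0}\iint\zeta\phi\,\frac{|\chi'(h/r)|}r\,\PP:\nu\otimes\nu\,dxdt .
\]
Because $\PP\ge0$, this gives $|\pi(\phi)|\le\|\phi\|_{L^\infty}\pi(1)$. Evaluating $\pi(1)$ at a fixed $r$, and using \eqref{bounds} and \eqref{F}, we get $\pi(1)\le C_T$.

In a box, define one functional $\pi$ for each face and add them. The argument is unchanged, since the normal to a face is tangent to the adjacent faces.
\end{proof}

Let $\vu^\delta$ be the convolution in $x$ of $\vu$, extended by zero, with a standard mollifier supported in $B_{\delta/2}$. Put
\[
\mathsf m(t,\delta)=\sup_{x\in\RR^3}\int_{B_{2\delta}(x)}\eta(t,y)\,dy,\qquad
Z(\delta)=\sup_{0<t<T}\mathsf m(t,\delta)+\frac1\delta\int_0^T\mathsf m(t,\delta)\,dt .
\]

\begin{Lemma}\label{Lflux}
For all $\theta,\delta\in(0,1]$,
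\begin{equation}\label{flux}
\int_0^T\!\!\int_\Om\eta\,|\vu-\vu^\delta|\,dxdt\le C_T\Big(\sqrt\theta+\sqrt{Z(\delta)/\theta}\Big)+C_\delta\,\eps .
\end{equation}
In particular, $\eta\vu$ is bounded in $L^1((0,T)\times\Om)$ uniformly in $\eps$.
\end{Lemma}

\begin{proof}
Write $\eta=\eta_1+\eta_2$, where $\eta_1=\eta\,{\bf 1}_{[\eta>\theta\eps^2\dd]}$.

1. \emph{The part $\eta_2$.} Since $\eta_2\le\theta\eps^2\dd$, estimate \eqref{crude} gives
\[
\iint\eta_2|\vu|\le\sqrt\theta\,\Big(\iint\dd\Big)^{1/2}\Big(\eps^2\iint\eta|\vu|^2\Big)^{1/2}\le C_T\sqrt\theta .
\]
Also $\int\eta_2\,dx\le\min\{M_\eta,\eps^2D\}\le C\eps\sqrt D$ and $\|\vu^\delta\|_{L^\infty}\le C_\delta\sqrt D$. Hence $\iint\eta_2|\vu^\delta|\le C_\delta\eps$.

2. \emph{Spread of velocities.} For $\xi'\in\RR^3$ and a unit vector $e$,
\[
\eta=-\int e\cdot(\xi-\xi')\;e\cdot\nav f\,d\xi .
\]
The Cauchy--Schwarz inequality and \eqref{square} yield the Cram\'er--Rao bound
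\[
\eta^2\le(6\eta+\eps^2\dd)\int|e\cdot(\xi-\xi')|^2f\,d\xi .
\]
Where $\eta_1>0$, the first factor is at most $7\eta/\theta$. Therefore
\begin{equation}\label{spread}
\int(\xi-\xi')\otimes(\xi-\xi')f\,d\xi\ge\frac\theta7\,\eta_1\,\mathbb I\qquad\text{for every }\xi'\in\RR^3 .
\end{equation}

3. \emph{The interaction functional.} For a bounded even function $B$ with values in the symmetric matrices, let
\begin{align*}
Q[B]&=\iint B(x-y):\big[\PP(x)\eta(y)-\vj(x)\otimes\vj(y)\big]dxdy\\
&=\frac12\iiiint B(x-y):(\xi-\xi')\otimes(\xi-\xi')\,f(x,\xi)f(y,\xi')\,d\xi d\xi'dxdy .
\end{align*}
The second expression and \eqref{spread} show that
\begin{align}
|Q[B]|&\le2\iint|B(x-y)|\,{\rm tr}\,\PP(x)\,\eta(y)\,dxdy,\label{Qup}\\
Q[B]&\ge\frac\theta{14}\iint{\rm tr}\,B(x-y)\,\eta_1(x)\eta(y)\,dxdy\qquad\text{if }B\ge0 .\label{Qlow}
\end{align}
Let $q\in C_c^\infty(\RR^3)$ be even, and take $\psi=\nabla q*\eta$. By \eqref{m0}, $\eps\partial_t\psi=-\nabla^2q*\vj$. Thus
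\[
\mathcal L(\zeta\psi)=\int\zeta\,Q[\nabla^2q]\,dt+\iint\big[\eps\zeta'\vj-\zeta(\vF+\eta\Grad\Phi)\big]\cdot\psi\,dxdt .
\]
Apply Lemma \ref{Lwall} and let $\zeta\uparrow1$. This gives
\begin{equation}\label{mor}
\int_0^TQ[\nabla^2q]\,dt\le C_T\|\nabla q*\eta\|_{L^\infty}.
\end{equation}

Choose $q(z)=q_r(z)\chi(z/\delta)$. Here $q_r=\sqrt{r^2+|z|^2}$ with $0<r<\delta$, and $\chi\in C_c^\infty(B_2)$ is even and equal to $1$ on $B_1$. The function $q_r$ is convex, $\Delta q_r\ge2/q_r$, and
\[
|\nabla q|\le C{\bf 1}_{B_{2\delta}},\qquad|\nabla^2q-{\bf 1}_{B_\delta}\nabla^2q_r|\le C\delta^{-1}{\bf 1}_{B_{2\delta}} .
\]
In \eqref{mor}, apply \eqref{Qlow} to ${\bf 1}_{B_\delta}\nabla^2q_r$ and \eqref{Qup} to the remainder. Letting $r\to0$, we obtain
\begin{equation}\label{coul}
\theta\int_0^T\!\!\iint_{|x-y|<\delta}\frac{\eta_1(x)\eta(y)}{|x-y|}\,dxdydt\le C_TZ(\delta).
\end{equation}

4. \emph{The part $\eta_1$.} Let $k(z)=|z|^{-2}{\bf 1}_{B_{\delta/2}}$. We have the pointwise bounds $|\vu-\vu^\delta|\le Ck*|\Grad\vu|$ and $k*k\le C|z|^{-1}{\bf 1}_{B_\delta}$. By \eqref{coul},
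\[
\iint\eta_1|\vu-\vu^\delta|\le C\|\Grad\vu\|_{L^2_{t,x}}\|k*\eta_1\|_{L^2_{t,x}}\le C_T\sqrt{Z(\delta)/\theta}.
\]
This proves \eqref{flux}. For the last assertion take $\theta=\delta=1$.
\end{proof}

\subsection{Convergence ($\eps\to0$)}\label{Sconv}

\begin{proof}[Proof of Lemma \ref{Lpart}]
By a diagonal argument it suffices to fix $T$. We may assume that $\vu_\eps\weak\vu$ in $L^2(0,T;H^1_0)$ and $\vd_\eps\weak\vd$ in $L^2$.

1. \emph{Compactness of $\eta_\eps$.} Regard $\Om$ as a subset of a torus, and let $\chi\in C_c^\infty(\Om)$. Lemma \ref{Lrep} applies to $g=\chi f_\eps$ with
\[
Y=\chi\big(f_\eps\Grad\Phi+\sqrt{f_\eps}\,\vd_\eps-\xi f_\eps-\nav f_\eps\big),\qquad S=f_\eps\,\xi\cdot\Grad\chi .
\]
These are bounded in $L^1$ by \eqref{bounds} and \eqref{square}. By \eqref{kernel}, $\chi\eta_\eps$ lies within $C_{T,\chi}\sqrt\delta$, in $L^1_{t,x}$, of a family that is bounded in $L^\infty(0,T;W^{1,1})$ for each $\delta$. Thus spatial mollifications of $\chi\eta_\eps$ approximate it in $L^1$ uniformly in $\eps$.

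Moreover $\partial_t\eta_\eps=-\Div(\eta_\eps\vu_\eps+\vF_\eps)$, and this flux is bounded in $L^1$ by Lemma \ref{Lflux}. Each fixed mollification is therefore bounded in $W^{1,1}_{t,x}$. So $\chi\eta_\eps$ is precompact in $L^1$. By equi-integrability, $\eta_\eps\to\eta$ in $L^1((0,T)\times\Om)$ along a subsequence. The masses being fixed, the convergence also holds in $L^2(0,T;L^1)$.

2. \emph{Convergence of $f_\eps$.} The Gaussian logarithmic Sobolev inequality and Pinsker's inequality, applied in $\xi$, give
\[
\int|f_\eps-\eta_\eps\M(\xi-\eps\vu_\eps)|\,d\xi\le\eps\sqrt{\eta_\eps\dd_\eps}.
\]
Also $\|\M(\cdot-w)-\M\|_{L^1}\le C\min\{1,|w|\}$. Since $\eps\vu_\eps\to0$ in measure and $\eta_\eps$ is equi-integrable, we conclude that $f_\eps\to\eta\M$ in $L^1$. Consequently $\sqrt{f_\eps}\to\sqrt{\eta\M}$ in $L^2$.

3. \emph{The drag force.} By Step 2 and \eqref{F}, $\vF_\eps\weak\sqrt\eta\,V$ in $L^1$, where $V=\int\sqrt\M\,\vd\,d\xi$. The limit of \eqref{weak} is
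\[
\xi\cdot(\Grad\eta+\eta\Grad\Phi)\,\M=\Divv\big(\sqrt{\eta\M}\,\vd\big)\qquad\text{in }\mathcal D'((0,T)\times\Om\times\RR^3).
\]
Multiply by $\xi$ times a cut-off, integrate in $\xi$, and remove the cut-off. The result is
\[
\Grad\eta+\eta\Grad\Phi=-\sqrt\eta\,V .
\]
Differentiating $\sqrt{\eta+r}$ and letting $r\to0$, we get $\sqrt\eta\in L^2(0,T;H^1)$ and
\[
|2\Grad\sqrt\eta+\sqrt\eta\,\Grad\Phi|^2\le|V|^2\le\int|\vd|^2d\xi .
\]
The bound on $D^{\rm mac}$ follows by weak lower semicontinuity.

4. \emph{The flux.} We now know that $\eta\in L^1(0,T;L^3)$. H\"older's inequality gives
\[
\mathsf m_\eps(t,\delta)\le C\delta^2\|\eta(t)\|_{L^3}+\|\eta_\eps(t)-\eta(t)\|_{L^1}.
\]
Furthermore $\sup_{\eps,t}\mathsf m_\eps(t,\delta)\to0$ as $\delta\to0$, by equi-integrability. It follows that $\lim_{\delta\to0}\limsup_{\eps\to0}Z_\eps(\delta)=0$. Since $\theta$ is arbitrary in \eqref{flux},
\[
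\lim_{\delta\to0}\limsup_{\eps\to0}\int_0^T\!\!\int_\Om\eta_\eps|\vu_\eps-\vu_\eps^\delta|\,dxdt=0 .
\]
For fixed $\delta$, $\vu_\eps^\delta$ is bounded in $L^2(0,T;L^\infty)$, so Step 1 gives $\eta_\eps\vu_\eps^\delta\weak\eta\vu^\delta$ in $L^1$. Finally $\eta\vu^\delta\to\eta\vu$ in $L^1$ as $\delta\to0$, because $\eta\in L^2(0,T;L^{3/2})$. Hence $\eta_\eps\vu_\eps\weak\eta\vu$ in $L^1$.
\end{proof}

\section{Large-time Asymptotics}\label{S4}

From now on {\bf (H2)} holds. Let $\TT$ be the torus with periods $2L_i$. We extend the functions to $\TT$ by
\[
f(t,Rx,R\xi)=f(t,x,\xi),\qquad\vu(t,Rx)=R\vu(t,x),\qquad\Phi(Rx)=\Phi(x),
\]
where $R={\rm diag}(\pm1,\pm1,\pm1)$. For any test function $\varphi$ on the torus, $\sum_R\varphi(t,Rx,R\xi)$ is admissible in \eqref{weak}. Thus \eqref{kin} and its moment equations hold on $\TT$. We use the representative of $f$ that is weakly continuous in time.

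We call $s$ \emph{regular} if \eqref{ei} holds for it. We have $P'(\vr_s)+\beta\Phi\ge C_\vr$, with equality where $\vr_s>0$. Hence
\begin{equation}\label{G}
\begin{gathered}
\G\ge\int_\Om G\,dx,\\
G:=P(\vr)-P(\vr_s)-P'(\vr_s)(\vr-\vr_s)\ge c(\vr+\vr_s)^{\gamma-2}|\vr-\vr_s|^2 .
\end{gathered}
\end{equation}
Also $H\ge\|\sqrt f-\sqrt{f_s}\|^2_{L^2(\Om\times\RR^3)}$. So all three parts of $\E$ are nonnegative, and
\begin{equation}\label{tail}
\int_s^\infty D\,dt\le\E(s)\qquad\text{for regular }s .
\end{equation}

\subsection{A smoothing estimate}

\begin{Lemma}\label{Lnash}
Let $\TT'$ be a rectangular three-dimensional torus with periods at least $L_0>0$. Let $W(s,y)$ and $\kappa(s)\in[1,8]$ be smooth on $[0,\frac12]\times\TT'$, and put $A=\|W\|_{L^2_sL^6_y}$. Then the solutions of
\begin{equation}\label{lin}
\partial_sg+v\cdot\nabla_yg+W\cdot\nabla_vg=\kappa\Delta_vg\qquad\text{on }\TT'\times\RR^3
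\end{equation}
satisfy $\|g(\frac12)\|_{L^\infty}\le C_{L_0}(1+A)^6\|g(0)\|_{L^1}$.
\end{Lemma}

\begin{proof}
By density we may take $g$ smooth and rapidly decreasing in $v$, with $\|g(0)\|_{L^1}=1$. Then $\|g(s)\|_{L^1}\le1$. Since $W$ does not depend on $v$,
\[
\frac d{ds}\|g\|_{L^2}^2=-2\kappa\|\nabla_vg\|_{L^2}^2 .
\]
Fix $0<\tau\le\frac18$ and let $X=\|g(\tau)\|_{L^2}$. On $J=(\tau,2\tau)$ we have $\|g\|_{L^2}\le X$ and $\int_J\|\nabla_vg\|_{L^2}^2ds\le X^2$.

Let $\hat g(s,k,\ell)$ be the Fourier transform in $(y,v)$, so that $|\hat g|\le1$. We integrate in $(k,\ell)$ with respect to the Plancherel measure. For $N,K\ge1$,
\begin{equation}\label{low}
\int_J\int_{|\ell|>N}|\hat g|^2\le\frac{X^2}{N^2},\qquad\int_J\int_{|\ell|\le N,\,|k|\le K}|\hat g|^2\le C\tau N^3K^3 .
\end{equation}
For the remaining frequencies we use the identity
\[
\frac12(\partial_s-k\cdot\nabla_\ell)|\hat g|^2=-\kappa|\ell|^2|\hat g|^2-{\rm Re}\big(i\ell\cdot\widehat{Wg}\;\overline{\hat g}\big)
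\]
and the multiplier
\[
b(k,\ell)=\frac{{\bf 1}_{|k|>K}}{|k|}\max\Big\{-N,\min\Big\{N,\frac{\ell\cdot k}{|k|}\Big\}\Big\}.
\]
It satisfies $|b|\le N/|k|$ and $k\cdot\nabla_\ell b\ge{\bf 1}_{|k|>K,\,|\ell|<N}$.

The embedding $L^{3/2}(\TT')\subset H^{-1/2}(\TT')$ has a constant depending only on $L_0$. Applied for each $v$, it gives
\[
\|Wg\|_{L^2_vH^{-1/2}_y}\le C\|W\|_{L^6}\|g\|_{L^2}.
\]
Multiplying the identity by $b$ and integrating by parts, we therefore get
\begin{equation}\label{high}
\begin{split}
\int_J\int_{|\ell|\le N,\,|k|>K}|\hat g|^2&\le\frac{CN}KX^2+\frac{CN}{\sqrt K}\int_J\|W\|_{L^6}\|g\|_{L^2}\|\nabla_vg\|_{L^2}\,ds\\
&\le\frac{C(1+A)N}{\sqrt K}X^2 .
\end{split}
\end{equation}

Choose $N^{-2}=2^{-13}\tau$. Then choose $K=C'(1+A)^2\tau^{-3}$, with $C'$ so large that the last coefficient in \eqref{high} is at most $2^{-13}\tau$. As $\|g\|_{L^2}$ is nonincreasing, \eqref{low} and \eqref{high} yield
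\[
\|g(2\tau)\|_{L^2}^2\le2^{-12}\|g(\tau)\|_{L^2}^2+C(1+A)^6\tau^{-21/2}.
\]
So the finite number $S=\sup_{0<s\le1/4}s^{21/2}\|g(s)\|_{L^2}^2$ satisfies $S\le\frac12S+C(1+A)^6$. The evolution from $0$ to $\frac14$ thus maps $L^1$ to $L^2$ with norm at most $C(1+A)^3$.

After reversal of $s$ and $v$, the adjoint equation again has the form \eqref{lin}. By duality, the evolution from $\frac14$ to $\frac12$ maps $L^2$ to $L^\infty$ with the same bound.
\end{proof}

For $t\ge\eps^2$ define $\widetilde D(t)=\eps^{-2}\int_{t-\eps^2}^tD\,d\tau$.

\begin{Lemma}\label{Linf}
For $t\ge\eps^2$ we have $\|f(t)\|_{L^\infty}\le C\eps^{-3}\big(1+\eps\widetilde D(t)\big)^3$.
\end{Lemma}

\begin{proof}
For $0\le\sigma\le\log2$ put $s=1-e^{-\sigma}$, $\tau=t+\eps^2(\sigma-\log2)$, and
\[
g(s,y,v)=e^{-3\sigma}f(\tau,\eps y,e^{-\sigma}v),\qquad y\in\TT'=\eps^{-1}\TT .
\]
Then $g$ solves \eqref{lin} with $\kappa=e^{3\sigma}$ and $W=\eps e^{2\sigma}(\vu-\Grad\Phi)(\tau,\eps y)$. Moreover
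\[
\|g(0)\|_{L^1}=8M_\eta\eps^{-3},\qquad A^2\le\frac C\eps\int_{t-\eps^2}^t(1+D)\,d\tau=C\eps\big(1+\widetilde D(t)\big).
\]

The field $W$ is not smooth, so we take smooth $W_n\to W$ in $L^2_sL^6_y$. Then $g$ solves \eqref{lin} with drift $W_n$ and source $(W_n-W)\cdot\nabla_vg$. The $L^1$ norm of this source is at most
\[
2\|\nabla_v\sqrt g\|_{L^2}\;\|W_n-W\|_{L^2_sL^6_y}\;\Big\|\int g\,dv\Big\|^{1/2}_{L^\infty_sL^{3/2}_y}.
\]
The last factor is finite. Indeed, by Definition \ref{Dkin}, $g$ is bounded and has bounded kinetic energy, so its spatial density lies in $L^\infty_sL^{5/3}_y$. Hence the source tends to $0$ in $L^1$.

Let $U_n$ be the evolution operator with drift $W_n$. It is a contraction in $L^1$. Duhamel's formula, justified by testing with smooth solutions of the adjoint equation, gives $U_n(\frac12,0)g(0)\to g(\frac12)$ in $L^1$. The claim now follows from Lemma \ref{Lnash}.
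\end{proof}

\subsection{Decay of the particle entropy}

The term $\dd$ measures the distance from $f$ to a Maxwellian that moves with the fluid. We need the distance to a Maxwellian at rest, that is,
\[
I=\int_\Om\int_{\RR^3}|{\bf r}|^2d\xi dx,\qquad{\bf r}=2\nav\sqrt f+\xi\sqrt f=\eps\big(\vd+\sqrt f\,\vu\big).
\]
The next lemma is the point at which fast clusters are excluded.

\begin{Lemma}\label{LI}
For every $\theta>0$ and a.e.\ $t\ge\eps^2$ we have $I\le C_\theta(D+\widetilde D)+\theta H$.
\end{Lemma}

\begin{proof}
Put $w=\eps\vu$, so that $I\le2D+2\int\eta|w|^2dx$. If $D+\widetilde D\ge1$, the claim follows from \eqref{crude}. Assume then that $D+\widetilde D<1$. In this case $\|f\|_{L^\infty}\le C\eps^{-3}$ by Lemma \ref{Linf}.

Where $|w|>1$, split the integral defining $\eta$ at $|\xi-w|=4|w|$. By \eqref{square},
\[
\eta\le C\eps^{-3}|w|^3+\frac{6\eta+\eps^2\dd}{16|w|^2}.
\]
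Absorbing the term with $\eta$ gives $\eta|w|^2\le C\eps^2(|\vu|^5+\dd)$. Hence
\[
\int_{[|w|>1]}\eta|w|^2dx\le C\eps^2(D^{5/2}+D)\le CD .
\]
On the complement, for $K>e\max\eta_s$,
\[
\int_{[|w|\le1]}\eta|w|^2dx\le K\|w\|_{L^2}^2+\int_{[\eta>K]}\eta\,dx\le CKD+\frac H{\log(K/\max\eta_s)-1}.
\]
Here we used $\int(\eta\log(\eta/\eta_s)-\eta+\eta_s)\,dx\le H$. It remains to take $K$ large.
\end{proof}

\begin{Lemma}\label{LH}
For every regular $s$ we have $\int_s^\infty H\,dt\le C\E(s)$.
\end{Lemma}

\begin{proof}
Let $H_0=\int_\Om\eta\log(\eta/\eta_s)\,dx$. The Gaussian logarithmic Sobolev inequality and Pinsker's inequality give
\begin{equation}\label{lsi}
H\le\tfrac12I+H_0,\qquad\|f-\eta\M\|_{L^1}^2\le CI .
\end{equation}
We have $\vj=\int\sqrt f\,{\bf r}\,d\xi$ and $\PP-\eta\mathbb I=\int\xi\sqrt f\otimes{\bf r}\,d\xi$. Therefore
\begin{equation}\label{err}
\|\vj\|_{L^1}+\|\PP-\eta\mathbb I\|_{L^1}+\|\vF\|_{L^1}\le C\sqrt{I+D}.
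\end{equation}

1. \emph{A weak norm.} Let $\|\cdot\|_*$ be the norm dual to $W^{1,\infty}(\TT)$. We claim that
\begin{equation}\label{dual}
\|\eta(t)-\eta_s\|_*^2\le\frac C\eps\int_{t-\eps}^t(I+D)\,d\tau\qquad\text{for }t\ge\eps .
\end{equation}
As $\eta$ and $\eta_s$ have equal masses, it suffices to test with $\phi$ such that $\|\phi\|_{W^{1,\infty}}\le1$ and $\int_\TT\eta_s\phi=0$. Put $\psi=\eta_s^{-1}\Grad\Delta^{-1}(\eta_s\phi)$. By Schauder estimates $\|\psi\|_{W^{1,\infty}}\le C$, and $\Div\psi-\Grad\Phi\cdot\psi=\phi$.

Let $y_0=\int_\TT\eta\phi$ and $y_1=\int_\TT\vj\cdot\psi$. The moment equations on $\TT$ and \eqref{err} give
\[
|\eps y_0'|+|y_1|+|\eps y_1'-y_0|\le C\sqrt{I+D}.
\]
Take $0\le\zeta\in C^1_c(t-\eps,t)$ with $\int\zeta=1$ and $\zeta+\eps|\zeta'|\le C/\eps$. Then
\[
y_0(t)=\int\zeta\,\big(y_0(t)-y_0\big)\,d\tau+\int\zeta\,(y_0-\eps y_1')\,d\tau-\eps\int\zeta'y_1\,d\tau .
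\]
Each term is at most $C\eps^{-1}\int_{t-\eps}^t\sqrt{I+D}\,d\tau$ in absolute value, which proves \eqref{dual}.

2. \emph{From the weak norm to the entropy.} Since $\xi\cdot\Grad f_s=\Divv(f_s\Grad\Phi)$, Lemma \ref{Lrep} applies to $g=f-f_s$ with $S=0$ and
\[
Y=g\Grad\Phi+\sqrt f\,(\vd-{\bf r}).
\]
With $h=\sqrt f-\sqrt{f_s}$ we can write $Y=Y_1+Y_2$, where
\[
Y_1=h\,(h\Grad\Phi+\vd-{\bf r}),\qquad Y_2=\sqrt{f_s}\,(2h\Grad\Phi+\vd-{\bf r}).
\]
Because $\|h\|_{L^2}^2\le CH$,
\[
\|Y_1\|_{L^1}+\|Y_2\|^2_{L^1_\xi L^2_x}\le C\mathcal N,\qquad\mathcal N:=H+I+D .
\]

The representation formula gives $\eta(t)-\eta_s=z_0+z_1+z_2$, where $z_0=\Lambda_\delta g(t-\eps\delta)$ and $z_i$ is the contribution of $Y_i$. Let $q=18/17$. By \eqref{kernel},
\[
\|z_1\|_{L^q}\le C\int_0^\delta\frac{\mathcal N(t-\eps\sigma)}{\sigma^{3/4}}\,d\sigma,\qquad
\|z_2\|_{L^2}^2\le C\sqrt\delta\int_0^\delta\frac{\mathcal N(t-\eps\sigma)}{\sigma^{1/2}}\,d\sigma .
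\]
For $z_0$, write $g=(f-\eta\M)+(\eta-\eta_s)\M$. The kernel $\Gamma_\delta$ is smooth, so \eqref{lsi} gives
\[
\|z_0\|_{L^2}^2\le C_\delta\big(I+\|\eta-\eta_s\|_*^2\big)(t-\eps\delta).
\]

As $\eta_s$ is bounded above and away from zero,
\[
\eta\log\frac\eta{\eta_s}-\eta+\eta_s\le C\min\{|\eta-\eta_s|^2,|\eta-\eta_s|^q\}\le C(z_0^2+z_2^2+|z_1|^q).
\]
If $\|z_1\|_{L^q}\le1$, it follows that
\[
H_0(t)\le C\big(\|z_0\|_{L^2}^2+\|z_2\|_{L^2}^2+\|z_1\|_{L^q}\big).
\]
This also holds if $\|z_1\|_{L^q}>1$, because $H_0\le C$.

3. \emph{Integration in time.} Combine the last inequality with \eqref{lsi} and \eqref{dual}. The total time delay is at most $\eps+\eps\delta\le2$. Thus Fubini's theorem gives, for $T>s+3$,
\[
\int_{s+3}^TH\,dt\le C\delta^{1/4}\int_{s+1}^TH\,dt+C_\delta\int_{s+1}^T(I+D)\,dt .
\]
Fix $\delta$ so that $C\delta^{1/4}\le\frac14$. Then apply Lemma \ref{LI} with $\theta=1/(4C_\delta)$. Since $\int_{s+1}^T\widetilde D\,dt\le\int_s^TD\,dt$, we get
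\[
\int_{s+3}^TH\,dt\le\frac12\int_s^TH\,dt+C\int_s^TD\,dt .
\]
Finally $\int_s^{s+3}H\,dt\le3\E(s)$. The lemma follows from \eqref{tail} on letting $T\to\infty$.
\end{proof}

\subsection{Stabilization of the mixture}

\begin{proof}[Proof of Theorem \ref{T2}]
i) This is Lemma \ref{Linf}, since $\eps\widetilde D\le C/\eps$.

ii) Suppose that no such $\omega$ exists. By \eqref{ei} there are then $c_0>0$, parameters $\eps_n\in(0,1]$ and solutions with $\E_n\ge c_0$ a.e.\ on $(0,n)$. Lemma \ref{LH} and \eqref{tail} give $\int_0^\infty(H_n+D_n)\,dt\le C$. Choose a unit subinterval of $(0,n)$ on which this integral is at most $C/n$, and translate it to $(0,1)$.

On this interval $\vu_n\to0$ in $L^2(0,1;H^1_0)$, and $\vF_n\to0$ in $L^1$ by \eqref{F}. By Lemma \ref{Lfluid}(b), a subsequence of $\vr_n$ converges in $L^\gamma$ to some $\vr$. For a.e.\ $t$, this limit has mass $M_\vr$ and satisfies $\Grad p(\vr)=-\beta\vr\Grad\Phi$.

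We recall why this forces $\vr=\vr_s$ (cf.\ \cite{FP1}). Repeated Sobolev embedding shows that $p(\vr)$ is Lipschitz in $x$. On each component $O$ of $[\vr>0]$ we have $P'(\vr)=k_O-\beta\Phi$ for a constant $k_O$. The set $O$ is open and relatively closed in $[\beta\Phi<k_O]$, so by {\bf (H2)} the two sets coincide. Sub-level sets are nested, so there is only one component. The mass then gives $k_O=C_\vr$.

It follows that $\int_0^1\G_n\,dt\to0$. The time integrals of $H_n$ and of the kinetic energy also tend to $0$. This contradicts $\E_n\ge c_0$.

iii) Now $\vr_s$ is Lipschitz and bounded away from zero, and $\G=\int G\,dx$. We use a Bogovskii test function, as is done without particles in \cite{KPX,SX}.

Let $\mathcal B$ be the Bogovskii right inverse of the divergence. For $1<r<\infty$ it maps the elements of zero mean in $L^r(\Om)$ boundedly to $W_0^{1,r}$, and those in $(W^{1,r'}(\Om))^*$ boundedly to $L^r$; see \cite{GHH}. Let $b$ be smooth and concave, with $b(z)=z$ for $z\le2\max\vr_s$ and $b$ constant for large $z$. With $\langle\cdot\rangle$ the mean over $\Om$, put
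\[
\sigma=b(\vr)-\vr_s,\qquad\Pi=p(\vr)-p(\vr_s),\qquad\psi=\vr_s^{-1}\mathcal B(\sigma-\langle\sigma\rangle).
\]

The function $G$ is comparable to $(\vr-\vr_s)^2$ for $\vr\le2\max\vr_s$, and to $\vr^\gamma$ otherwise. Hence
\begin{gather*}
\Pi\sigma\ge cG,\qquad\sigma^2\le C\min\{1,G\},\\
0\le\vr-b(\vr)\le CG,\qquad|\Pi|\le C(G+\sqrt G).
\end{gather*}
By conservation of mass, $|\langle\sigma\rangle|\le C\G$. It follows that
\[
\|\psi\|_{H^1}\le C\G^{1/2},\qquad\|\psi\|_{L^\infty}\le C\G^{1/4},\qquad\|\psi\|_{W^{1,r}}\le C_r\quad(r<\infty).
\]
The renormalized continuity equation reads
\[
\partial_t\sigma=-\Div(b(\vr)\vu)+\big(b(\vr)-\vr b'(\vr)\big)\Div\vu .
\]
It bounds $\partial_t\sigma$ in $(W^{1,6/5}(\Om))^*$ by $C\sqrt D$, so $\|\partial_t\psi\|_{L^6}\le C\sqrt D$. These bounds and the pressure estimate in Lemma \ref{Lfluid} make $\psi$ an admissible test function in \eqref{mom}.

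We have $\beta\Grad\Phi=-p'(\vr_s)\Grad\log\vr_s$ and $\Pi-p'(\vr_s)(\vr-\vr_s)=(\gamma-1)G$. Subtracting the stationary equation, we therefore find
\begin{align*}
&\int_\Om\big[p(\vr)\Div\psi-\beta\vr\Grad\Phi\cdot\psi\big]dx\\
&\qquad=\int_\Om\Big[\frac\Pi{\vr_s}(\sigma-\langle\sigma\rangle)-(\gamma-1)G\,\Grad\log\vr_s\cdot\psi\Big]dx\ge c\,\G-C\G^{5/4}.
\end{align*}
By ii), the right side is at least $\frac c2\G$ for a.e.\ $t\ge T_0$, where $T_0$ depends neither on $\eps$ nor on the solution.

We bound the other terms. Since $\vr$ is bounded in $L^\gamma$ with $\gamma>3/2$,
\[
\int_\Om\big(\vr|\vu||\partial_t\psi|+\vr|\vu|^2|\Grad\psi|+\vr|\vu|^2\big)dx\le CD,\qquad\Big|\int_\Om\vr\vu\cdot\psi\,dx\Big|\le C\E .
\]
The viscous term is at most $C\sqrt{D\G}$. For the drag we use $|\vF|\le(\sqrt{\eta_s}+|\sqrt\eta-\sqrt{\eta_s}|)\sqrt\dd$, which gives
\[
\Big|\int_\Om\vF\cdot\psi\,dx\Big|\le C\sqrt D\,\big(\|\psi\|_{L^2}+\sqrt H\,\|\psi\|_{L^\infty}\big)\le C\sqrt{D(\G+H)}.
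\]
Integrating in time and using Young's inequality, we obtain for a.e.\ $T>s\ge T_0$
\[
\int_s^T\E\,dt\le C\E(s)+C\int_s^T(D+H)\,dt\le C\E(s).
\]
The last step uses \eqref{tail} and Lemma \ref{LH}.

Thus $y(s)=\int_s^\infty\E\,dt$ satisfies $y'\le-y/C$ a.e.\ on $(T_0,\infty)$, and $y(T_0)\le C\E(0)$. By \eqref{ei}, $\E(t)\le y(t-1)$ for a.e.\ $t>T_0+1$, and $\E(t)\le\E(0)$ for earlier times. This proves iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By \eqref{G} and the inequalities of H\"older and Pinsker,
\[
\|f_\eps-f_s\|_{L^1}+\|\vr_\eps-\vr_s\|_{L^\gamma}+\|\sqrt{\vr_\eps}\,\vu_\eps\|_{L^2}\le C\omega(t)^{1/\max\{2,\gamma\}}\qquad\text{for a.e. }t .
\]
The limit $(\eta\M,\vr,\vu)$ inherits this bound, and hence so does $X_\eps(t)$. Theorem \ref{T1} gives $\int_0^TX_\eps\,dt\to0$ for each $T$. Letting first $\eps\to0$ and then $T\to\infty$ proves the first assertion. If $\min\vr_s>0$, we may take $\omega(t)=Ce^{-ct}$, and the second assertion follows in the same way.
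\end{proof}

\end{document}
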